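\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ha}{\mathfrak{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
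\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{Miyawaki liftings with arbitrary kernels: The Hilbert--Siegel case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We replace the Ikeda lift in the definition of Miyawaki liftings by an arbitrary holomorphic cuspidal representation of degree $n+r$.
For $n \geq 2r+3$, we show that the lift of a cuspidal representation of degree $r$ is nonzero unless there is an archimedean obstruction.
In particular, the pullbacks of the rational translates of any one Siegel cusp form of degree at least $3r+3$ span all cusp forms of degree $r$ and the same weight.
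The bound $2r+3$ is optimal for $r \leq 4$.
We also prove Atobe's hypothesis on tempered constituents of Fourier--Jacobi coefficients in every degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 2006, motivated by numerical examples of Miyawaki \cite{Mi}, Ikeda \cite{I2} used his lifts of elliptic cusp forms as kernel functions.
One restricts an Ikeda lift of degree $n+r$ to the product $\Ha_n \times \Ha_r$ of Siegel upper half spaces, and pairs it with a cusp form of degree $r$.
The result is a cusp form of degree $n$, called the Miyawaki lift.
Building on \cite{IY}, Atobe \cite{At2} carried this over to totally real fields and half-integral weights.
He attached a lift $\MM^{(n)}_{\psi,\tau}(\pi)$ to a Hilbert cusp form $\tau$ and a holomorphic cuspidal representation $\pi$ of degree $r$ of suitable weight.
The basic problem is to decide when it is nonzero.

\begin{conj}[Ikeda \cite{I2}, Atobe {\cite[Conjecture 5.1]{At2}}]\label{conj}
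\begin{enumerate}
\item For $n=r$, the lift $\MM^{(n)}_{\psi,\tau}(\pi)$ vanishes exactly when $L(1/2,\pi \times \tau\chi_{-1}^r)=0$.
\item For $n>r$, it never vanishes.
\end{enumerate}
\end{conj}

The case $n=r=1$ is due to Ichino \cite{Ic}, Xue \cite{X} and Atobe \cite{At2}.
For $n=r,r+1$ and tempered $A$-parameters, Atobe deduced the conjecture from the Gan--Gross--Prasad conjecture and a hypothesis on Fourier--Jacobi coefficients.
Kim--Yamauchi \cite{KY} reduced the level one case with $8 \mid n$ to the non-vanishing of a Rankin--Selberg convolution.
For the conjectural norms of the lifts, see \cite{I2, IKK, It}.
All these works use the special structure of Ikeda lifts.
\vskip 10pt

In this paper, we show that for $n \geq 2r+3$ the non-vanishing holds for \emph{every} cuspidal kernel.
Let $F$ be a totally real field with adele ring $\A$, and let $G_n$ be the metaplectic double cover of the symplectic group $\Sp_n$ of rank $n$.
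We write $[\Sp_n]=\Sp_n(F) \bs \Sp_n(\A)$, and denote by $\iota \colon G_n \times G_r \to G_{n+r}$ the block diagonal map.
A cuspidal representation is called holomorphic if its archimedean component is a lowest weight module, of scalar or vector weight.
Let $\Pi$ and $\pi$ be irreducible cuspidal representations of $G_{n+r}(\A)$ and $G_r(\A)$, both genuine or both non-genuine.
We define $\MM_\Pi(\pi)$ to be the span of the functions
\[
h \mapsto \int_{[\Sp_r]} \FF(\iota(h,g))\ol{\varphi(g)}\,dg \qquad (\FF \in \Pi,\ \varphi \in \pi)
\]
on $G_n(\A)$.
The following is our main theorem.

\begin{thm}\label{main}
Let $r \geq 1$, and suppose that $\Pi$ is holomorphic.
\begin{enumerate}
\item When $n \geq 2r+3$, we have $\MM_\Pi(\pi) \neq 0$ if and only if $\pi_\infty$ occurs in the restriction of $\Pi_\infty$ to $G_r(F_\infty)$.
\item When $r \leq 4$ and $n=2r+2$, this equivalence fails for some $\Pi$ and $\pi$.
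\end{enumerate}
\end{thm}

Nothing is assumed on the levels or on the $A$-parameters.
If $\Pi$ and $\pi$ have the same scalar weight, then the archimedean condition holds automatically.
Taking for $\Pi$ an Ikeda lift, we obtain Conjecture \ref{conj} (2) for $n \geq 2r+3$.
In classical terms, the general case reads as follows.

\begin{cor}\label{classical}
Let $\FF$ be a nonzero Siegel cusp form of degree $N \geq 3r+3$ and integral weight $k$ on a congruence subgroup.
Then every cusp form of degree $r$ and weight $k$, on any congruence subgroup, is a finite linear combination of the functions
\[
\Ha_r \ni W \mapsto (\FF|_k\gamma)\begin{pmatrix} Z & 0 \\ 0 & W \end{pmatrix}
\qquad (\gamma \in \Sp_N(\Q),\ Z \in \Ha_{N-r}).
\]
\end{cor}

Spanning results of this kind are familiar for Siegel Eisenstein series and theta series, where they solve the basis problem (see \cite{Bo}).
Those proofs rest on a pullback formula with an Euler product.
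No such formula is available for a general $\FF$.
\vskip 10pt

As in \cite{KY}, we begin by taking a Fourier--Jacobi coefficient of matrix index.
Let $T \in \Sym_n(F)$ be totally positive definite.
We denote by $\omega_T$ the Weil representation of $G_r(\A)$ attached to $T$, and by $\Theta^\phi$ the theta function of $\phi \in \omega_T$.
For cusp forms $\varphi$ and $f$ on $G_r(\A)$ of suitable parities, put
\[
\PP_T(\varphi,f,\phi)=\int_{[\Sp_r]} \varphi(g)\ol{f(g)}\,\ol{\Theta^\phi(g)}\,dg.
\]
For $n=1$, this is the Gan--Gross--Prasad period, which is obstructed by local root numbers and by a central $L$-value.
We show that for large $n$ only the archimedean obstruction remains.
Call a cuspidal representation non-singular if it has a nonzero Fourier coefficient at a non-degenerate matrix.
Holomorphic cuspidal representations are non-singular.

\begin{thm}\label{trilinear}
Let $\pi$ and $\sigma$ be irreducible non-singular cuspidal representations of $G_r(\A)$, and let $n \geq 2r+3$.
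If $\pi_\infty$ is a subrepresentation of the unitary representation $\sigma_\infty \otimes \omega_{T,\infty}$, then $\PP_T$ is nonzero on $\pi \times \sigma \times \omega_T$.
\end{thm}

To prove this, we look for a cuspidal representation $\rho$ in the closed span of the products $\varphi\ol{f}$ whose theta lift to $\OO(T)$ is nonzero.
We move $\varphi$ and $f$ to infinity in opposite directions at the bad places.
This has two effects.
At the bad places, it forces $\rho$ to contain a character of a small compact open subgroup which is a sum of matrix coefficients of $\omega_T$.
At the other places, it makes $\varphi$ and $f$ asymptotically independent, which lets us prescribe $\rho_\infty$ and make the $A$-parameter of $\rho$ tempered.
The Rallis inner product formula then applies in the region of absolute convergence.
The second effect is the principle of Burger--Sarnak \cite{BS}, which was applied to discrete series by Harris--Li \cite{HL}.
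The characters in the first are of the kind used by M{\oe}glin--Waldspurger \cite{MW1}.
\vskip 10pt

Finally, we prove the hypothesis mentioned above.
It is a holomorphic analogue of the generic summand conjecture of Jiang--Zhang \cite{JZ}.

\begin{thm}[{\cite[Hypothesis 5.3]{At2}}]\label{hypo}
Let $\pi$ be a holomorphic cuspidal representation of $G_r(\A)$ of scalar weight with tempered $A$-parameter, and let $\xi \in F^\times$ be totally positive.
If the space of $\xi$-th Fourier--Jacobi coefficients of $\pi$ is nonzero, then it has an irreducible constituent with tempered $A$-parameter.
When $r \geq 4$, this space is always nonzero.
\end{thm}

Hence \cite[Theorem 5.4]{At2} depends only on the Gan--Gross--Prasad conjecture.
We do not prove Conjecture \ref{conj} in the range $r \leq n \leq 2r+2$.
Theorem \ref{main} (2) shows that this range cannot be covered by a statement valid for all $\Pi$ and $\pi$.
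Like \cite{At2}, we use the classification of Arthur and Gan--Ichino.
\vskip 10pt

The plan of the paper is the following.
In \S \ref{sec.FJ}, we reduce Theorem \ref{main} (1) to Theorem \ref{trilinear}.
The local ingredients are prepared in \S \ref{sec.local}, and both theorems are proven in \S \ref{sec.global}.
Theorem \ref{hypo} is proven in \S \ref{sec.hypo}.
Appendices \ref{app.A} and \ref{app.R} state what we use about $A$-parameters and the Rallis inner product formula.

\section{Holomorphic cusp forms and their Fourier--Jacobi coefficients}\label{sec.FJ}

\subsection{Notation}
Fix a non-trivial character $\psi$ of $\A/F$ with $\psi_v(x)=\exp(2\pi\sqrt{-1}a_vx)$, $a_v>0$, at the real places.
A finite place $v$ is called good if $v \nmid 2$ and $\psi_v$ has conductor $\oo_v$.
We speak of unramified representations only at good places.
Put
\[
\bm(A)=\begin{pmatrix} A & 0 \\ 0 & {}^tA^{-1} \end{pmatrix}, \quad
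\bn(b)=\begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix}, \quad
\ol{\bn}(b)=\begin{pmatrix} 1 & 0 \\ b & 1 \end{pmatrix}.
\]
Unipotent elements are lifted to the cover canonically.
The parity of a representation is odd if it is genuine, and even otherwise.
All adelic quotients have volume one, and $R$ denotes right translation.

Until the end of \S \ref{sec.global}, a cuspidal representation $\pi$ is an irreducible closed subspace of the cuspidal $L^2$-space, and $\varphi \in \pi$ means that $\varphi$ is a smooth vector.
Such a $\varphi$ is rapidly decreasing.
For a symmetric matrix $B$, we set
\[
a_B(\varphi)=\int \varphi(\bn(b))\ol{\psi(\Tr(Bb))}\,db,
\]
and we denote by $(\pi_v)_B$ the corresponding twisted Jacquet module at a finite place.
If $\pi$ is holomorphic, then $a_B$ vanishes on $\pi$ unless $B$ is totally positive definite.
Conversely, a bounded automorphic function whose translates have only definite Fourier coefficients is cuspidal.
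Indeed, its constant term along the highest root subgroup vanishes, and this subgroup lies in the unipotent radical of every proper standard parabolic subgroup.

Let $\Pi_\infty$ be a unitary lowest weight representation of $G_{n+r}(F_\infty)$.
The center of the maximal compact subgroup lies in the image of $\iota$, and has finite-dimensional eigenspaces.
Hence the Harish-Chandra module of $\Pi_\infty$ is an algebraic direct sum of irreducible lowest weight modules for $G_r(F_\infty)$.
We say that $\pi_\infty$ occurs in $\Pi_\infty$ if it is one of these.

\subsection{Fourier--Jacobi coefficients}
Let $V$ be the unipotent radical of the standard parabolic subgroup of $\Sp_{n+r}$ with Levi factor $\GL_n \times \Sp_r$.
Its center is $Z \cong \Sym_n$.
We regard $G_r$ as a subgroup of $G_{n+r}$ by $g \mapsto \iota(1,g)$, and put $J=V \rtimes G_r$.
For non-degenerate $T \in \Sym_n(F)$, the representation $\omega_T$ on $\Sc(\Mat_{n,r}(\A))$ extends to $J(\A)$, with $Z(\A)$ acting by $\psi_T(z)=\psi(\Tr(Tz))$.
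For $\FF \in \Pi$, put
\[
\FF_T(x)=\int_{[Z]}\FF(zx)\ol{\psi_T(z)}\,dz, \qquad
\FJ_T(\FF,\phi)(g)=\int_{[V]}\FF(vg)\ol{\Theta^\phi(vg)}\,dv.
\]
Unfolding the theta function gives
\begin{equation}\label{unfold}
a_B(\FJ_T(\FF,\phi))=\int_{\Mat_{n,r}(\A)} a_{T \oplus B}(R(\bx(x))\FF)\ol{\phi(x)}\,dx,
\qquad \bx(x)=\bm\begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}.
\end{equation}
So when $\Pi$ is holomorphic, the bounded function $\FJ_T(\FF,\phi)$ has only definite Fourier coefficients, and is cuspidal.

By the Stone--von Neumann theorem, for fixed $g \in G_r(\A)$ there is a Schwartz function $\eta$ such that $\FF_T(vg)=\Theta^\eta(vg)$ for $v \in V(\A)$.
Then $\FJ_T(\FF,\phi)(g)=(\eta,\phi)$ and $\FF_T(gv)=\Theta^{\omega_T(v)\eta}(g)$.
The orthogonality relations for the Heisenberg group give
\begin{equation}\label{product}
\FJ_T(\FF,\phi)(g)\,\Theta^{\phi'}(g)=\int_{Z(\A) \bs V(\A)}\FF_T(gv)\ol{(\omega_T(v)\phi,\phi')}\,dv.
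\end{equation}
Moreover, $f \otimes \phi \mapsto f\Theta^\phi$ identifies the Hilbert tensor product $L^2(\Sp_r(F) \bs G_r(\A)) \otimes \omega_T$ with the $\psi_T$-part of $L^2(J(F) \bs J(\A))$.
See \cite[\S 1]{I0}.

\begin{prop}\label{reduction}
Suppose that $\Pi$ is holomorphic and that $\pi_\infty$ occurs in $\Pi_\infty$.
Then there are a totally positive definite $T \in \Sym_n(F)$ and a non-singular cuspidal representation $\sigma$ of $G_r(\A)$ such that
\begin{enumerate}
\item $\pi_\infty \subset \sigma_\infty \otimes \omega_{T,\infty}$;
\item if $\MM_\Pi(\pi)=0$, then $\PP_T$ vanishes on $\pi \times \sigma \times \omega_T$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a copy $\pi_\infty^0$ of the Harish-Chandra module of $\pi_\infty$ in that of $\Pi_\infty$, and a nonzero vector $u_0 \in \pi_\infty^0$.
Since $\Sp_{n+r}(F)$ is dense in $\Sp_{n+r}(F_\infty)$, we can choose $u_\fin$ so that $\FF=u_0 \otimes u_\fin$ satisfies $\FF(1) \neq 0$.
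Then $\FF_T(1) \neq 0$ for some $T$, which must be totally positive definite.

Let $\Sigma$ be the closed span of the functions $\FJ_T(\FF',\phi)$ for all $\FF' \in \Pi$ and $\phi$.
It is a Hilbert direct sum of non-singular cuspidal representations.
The map $u \mapsto (u \otimes u_\fin)_T|_{J(\A)}$ is a nonzero equivariant map from $\pi_\infty^0$ to the smooth vectors of $\Sigma \otimes \omega_T$.
The closure of its image is a copy of $\pi_\infty$.
Hence (1) holds for some irreducible summand $\sigma$ of $\Sigma$.

Suppose that $\MM_\Pi(\pi)=0$.
Since $Z$ commutes with $G_r$, the function $g \mapsto \FF'_T(gv)$ is orthogonal to $\pi$ for all $\FF' \in \Pi$ and $v \in V(\A)$.
By \eqref{product} and Fubini's theorem, $\PP_T(\varphi,f,\phi')=0$ for $f=\FJ_T(\FF',\phi)$.
As $\varphi\ol{\Theta^{\phi'}}$ is square-integrable, the same holds for all $f \in \Sigma$.
\end{proof}

\section{Local tensor products}\label{sec.local}
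In this section, we study $\pi_v \otimes \ol{\sigma_v}$ at three kinds of places.

\subsection{Archimedean case}
\begin{lem}\label{arch}
Let $\pi$, $\sigma$ and $D$ be irreducible unitary representations of $G=G_r(F_\infty)$.
Suppose that $D$ is a discrete series and that $\pi \subset \sigma \otimes D$.
Then there are smooth vectors $a \in \pi$ and $b \in \sigma$ such that the subrepresentation of $\pi \otimes \ol{\sigma}$ generated by $a \otimes \ol{b}$ contains $D$.
\end{lem}
\begin{proof}
Let $E$ be the tensor product of a unitary representation and a discrete series, and let $x \in E$ be a pure tensor.
By the Schur orthogonality relations, $z \mapsto (z,gx)$ is a bounded intertwining map from $E$ to $L^2(G)$.
In particular, it respects isotypic components.
Hence for a vector $y$ in a discrete series $D'$ of formal degree $d(D')$, we have
\begin{equation}\label{schur}
\int_G (gx,x)\ol{(gy,y)}\,dg=d(D')^{-1}\sum_j|(x,e_jy)|^2,
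\end{equation}
where $e_j$ runs over an orthonormal basis of $\mathrm{Hom}_G(D',E)$.

Taking $E=\sigma \otimes D$, we see that $\pi$ is a discrete series.
Choose smooth vectors $a \in \pi$, $b \in \sigma$ and $c \in D$ with $(b \otimes c,a) \neq 0$.
By \eqref{schur}, the integral of $(gb,b)(gc,c)\ol{(ga,a)}$ is positive.
Its complex conjugate is the left hand side of \eqref{schur} for $E=\pi \otimes \ol{\sigma}$, $x=a \otimes \ol{b}$ and $y=c$.
Hence $a \otimes \ol{b}$ has a nonzero projection to a copy of $D$.
\end{proof}

\subsection{Ramified case}
In this subsection, $F$ is a non-archimedean local field of characteristic zero with uniformizer $\varpi$.
Let $T \in \Sym_n(F)$ be non-degenerate with $n \geq 2r+3$.
Put $\g=\mathfrak{sp}_r(F)$ and $L_m=\varpi^m\mathfrak{sp}_r(\oo)$.
For large $m$, the Cayley transform
\[
c(X)=(2+X)(2-X)^{-1}
\]
maps $L_m$ bijectively onto the principal congruence subgroup $K(m)$.
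We fix a splitting of the cover near the identity, and regard $K(m)$ as a subgroup of $G_r(F)$.

We call a character $\chi$ of $K(m)$ \emph{$T$-admissible} if the function $\zeta k \mapsto \zeta^n\chi(k)$ on $\{\pm1\}K(m)$, extended by zero to $G_r(F)$, is a finite sum of matrix coefficients $(\omega_T(g)\phi,\phi')$.

\begin{lem}\label{coeff}
Let $m$ be sufficiently large in terms of $F$, $\psi$, $r$ and $T$, and let $\chi$ be a character of $K(m)$.
Extend $\chi \circ c$ by zero from $L_m$ to a function $f$ on $\g$.
If the Fourier transform $\hat{f}$ with respect to $\psi(\Tr(XY))$ is supported on invertible matrices, then $\chi$ is $T$-admissible.
\end{lem}
\begin{proof}
Let $W$ be the symplectic space of dimension $2r$.
As in the doubling method, $\omega_T \otimes \ol{\omega_T}$ is the restriction of the Weil representation $\Omega$ attached to $T$ and $W \oplus W^-$.
We realize $\Omega$ on $\Sc(\Mat_{n,2r}(F))$ so that
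\[
(\omega_T(g)\phi,\phi')=(\Omega(g,1)\Phi)(0)
\]
when $\Phi$ corresponds to $\phi \otimes \ol{\phi'}$.
Evaluation at $0$ is an eigenfunctional for the stabilizer $P$ of the diagonal Lagrangian.
The unipotent radical of the stabilizer of the antidiagonal can be written as $\{u(X) \mid X \in \g\}$, with $(c(X),1) \in Pu(X)$.
It acts on the Fourier transform $\hat{\Phi}$ by multiplication.
Therefore, for $g$ lying above $c(X)$, we have
\begin{equation}\label{cayley}
(\Omega(g,1)\Phi)(0)=\lambda(g)\int_{\Mat_{n,2r}(F)}\hat{\Phi}(x)\psi(\Tr(X\mu(x)))\,dx.
\end{equation}
Here, $\lambda$ is locally constant, independent of $\Phi$, and satisfies $\lambda(1)=1$.
The moment map $\mu(x) \in \g$ is the product of a fixed invertible matrix and ${}^txTx$.

Since $n \geq 2r+3$, the form $T$ represents every non-degenerate quadratic form in $2r$ variables.
Hence $\mu$ is a surjective submersion over the set of invertible elements of $\g$.
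It follows that every locally constant, compactly supported measure on this set is the push-forward of $\hat{\Phi}(x)dx$ for some $\Phi$.
So we can choose $\Phi$ such that the integral in \eqref{cayley} equals $f(X)$ for all $X$.
For large $m$, we have $\lambda=1$ on $K(m)$.
Then $(\Omega(g,1)\Phi)(0)$ agrees with the required function above the image of $c$.
This image is dense and both functions are continuous, so they agree everywhere.
\end{proof}

Fix a lift $d \in G_r(F)$ of $\bm(\varpi 1_r)$.

\begin{prop}\label{types}
Let $\pi$ and $\sigma$ be irreducible smooth representations of $G_r(F)$, each having a nonzero twisted Jacquet module at a non-degenerate matrix.
Then there are nonzero vectors $x \in \pi$ and $y \in \sigma$ with the following property.
For every large $k$, some $K(m)$ acts on $\pi(d^k)x \otimes \ol{\sigma(d^{-k})y}$ by a $T$-admissible character.
\end{prop}
\begin{proof}
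Conjugating by a Weyl element in the case of $\sigma$, we find non-degenerate $B_1, B_2 \in \Sym_r(F)$ with the following property.
For every $e$, there are nonzero vectors $x \in \pi$ and $y \in \sigma$ such that
\[
\pi(\bn(b))x=\psi(\Tr(B_1b))x, \quad
\sigma(\ol{\bn}(b))y=\psi(-\Tr(B_2b))y
\qquad (b \in \varpi^{-e}\Sym_r(\oo)).
\]
Let $\Lambda$ be the dual lattice of $L_0$, and put
\[
Q=\begin{pmatrix} 0 & B_2 \\ B_1 & 0 \end{pmatrix} \in \g.
\]
Fix $e$ so large that $Q+\varpi^e\Lambda$ consists of invertible matrices, and then fix $x$ and $y$.

Let $k$ be large and set $m=2k-e$.
Note that $d$ commutes with $\bm(A)$ for $A$ close to $1$.
Write $g \in K(m)$ as $g=\ol{\bn}(b_2)\bm(A)\bn(b_1)$ with all factors in $K(m)$.
The vector $\pi(d^k)x$ is fixed by $\ol{\bn}(b_2)$ and $\bm(A)$, while $\sigma(d^{-k})y$ is fixed by $\bn(b_1)$ and $\bm(A)$.
Hence $g$ acts on the tensor product by
\[
\chi(g)=\psi(\varpi^{-2k}\Tr(B_1b_1+B_2b_2)).
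\]
Since $2m-2k$ is large, the terms of second order in $X$ do not contribute, and $\chi(c(X))=\psi(\varpi^{-2k}\Tr(QX))$ for $X \in L_m$.
Up to sign, the Fourier transform of this function is supported on $\varpi^{-2k}(Q+\varpi^e\Lambda)$.
So Lemma \ref{coeff} applies.
\end{proof}

\subsection{Unramified case}
We return to the totally real field $F$.

\begin{prop}\label{unram}
Let $\pi$ and $\sigma$ be non-singular cuspidal representations of $G_r(\A)$ which are unramified at $v$.
Then the tensor product of the spherical vectors generates a tempered subrepresentation of $\pi_v \otimes \ol{\sigma_v}$.
\end{prop}
\begin{proof}
Let $\boxplus_i\tau_i[d_i]$ be the $A$-parameter of $\pi$.
First, we claim that $d_i \leq r+1$ for all $i$.
Otherwise $\tau_i$ is a quadratic character, for dimension reasons.
Choose a place $w$ at which $\pi$ is unramified, $\tau_i$ is trivial, and $-1$ is a square.
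By the unramified theta correspondence \cite[Chapitre 5]{MVW}, $\pi_w$ is a theta lift from the split orthogonal group in $2r+1-d_i<r$ variables.
Then $(\pi_w)_B=0$ for all non-degenerate $B$, which is a contradiction.

Let $\lambda$ be the multiset of real parts of the exponents of the Satake parameter of $\pi_v$.
We add an entry $0$ in the genuine case, so that $\lambda$ has $2r+1$ entries.
Write $[d]=\{\frac{d-1}{2},\frac{d-3}{2},\dots,-\frac{d-1}{2}\}$.
By Theorem \ref{AMF}, $\lambda$ is a union of strings $[d]$ with $d \leq r+1$, and of pairs $([d]+s) \cup ([d]-s)$ with $0<s<1/2$ and $d \leq r$.

For a convex function $h$ on $\R$, put $H(d)=\sum_{x \in [d]}h(x)$.
Since $([d]+\frac12) \cup ([d]-\frac12)=[d+1] \cup [d-1]$, we have
\[
2H(d) \leq \sum_{x \in [d]}\big(h(x+s)+h(x-s)\big) \leq H(d+1)+H(d-1).
\]
Thus $H$ is convex with $H(0)=0$.
Also $\sum_{x \in \lambda}h(x) \leq \sum_jH(e_j)$ for a partition $(e_j)$ of $2r+1$ with all $e_j \leq r+1$.
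Therefore
\[
\sum_{x \in \lambda}h(x) \leq H(r+1)+H(r).
\]
This means that $\lambda$ is majorized by $[r+1] \cup [r]$.
The positive entries of the latter are $\varrho/2$, where $\varrho=(r,r-1,\dots,1)$ is half the sum of the positive roots.
Hence on the positive chamber, the spherical function of $\pi_v$ is bounded by $a^{\varrho/2}\Xi(a)$, where $\Xi$ is the Harish-Chandra function.

The same holds for $\sigma_v$.
The product of the two spherical functions is bounded by $a^{\varrho}\Xi(a)^2$, which lies in $L^{2+\epsilon}$ for all $\epsilon>0$.
The assertion follows from \cite[Theorem 1]{CHH}.
\end{proof}

\section{Global Miyawaki liftings}\label{sec.global}

\subsection{Constituents of products}
Let $\pi$, $\sigma$ and $T$ be as in Theorem \ref{trilinear}.
Since $T$ is definite and $n>2r$, the representation $\omega_{T,\infty}$ is a Hilbert direct sum of holomorphic discrete series \cite{KV}.
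Fix one of them, say $D$, such that $\pi_\infty \subset \sigma_\infty \otimes D$.
Let $S$ be a finite set of finite places such that every finite $v \notin S$ is good, $T$ is unimodular at $v$, and $\pi_v$ and $\sigma_v$ are unramified.
Note that $S \neq \emptyset$.

\begin{prop}\label{constituent}
The closed span of the products $\varphi\ol{f}$, for $\varphi \in \pi$ and $f \in \sigma$, contains a cuspidal representation $\rho$ such that
\begin{enumerate}
\item the $A$-parameter of $\rho$ is tempered, and $\rho_\infty \cong D$;
\item $\rho_v$ is unramified for every finite $v \notin S$;
\item $\rho_w$ contains a $T$-admissible character for every $w \in S$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varphi \in \pi$ and $f \in \sigma$ be the pure tensors given by Lemma \ref{arch} at infinity, by Proposition \ref{types} at $w \in S$, and by spherical vectors elsewhere.
Let $d$ be the product of the local elements $d$ over $w \in S$, and set
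\[
\Phi_k=R(d^k)\varphi \cdot \ol{R(d^{-k})f}.
\]
Let $\EE$ be the closed $G_r(\A)$-invariant subspace of $L^2$ generated by $\Phi_k$ for all large $k$.
An irreducible subspace of $\EE$ is not orthogonal to all the $\Phi_k$, so it satisfies (2) and (3).
It remains to find one satisfying (1).

Fix a finite place $v \notin S$, and put $H=G_r(F_\infty) \times G_r(F_v)$.
For $g \in H$, we have
\[
(R(g)\Phi_k,\Phi_k)=\Big(R(d^{2k})\big(R(g)\varphi \cdot \ol{\varphi}\big),\ R(g)f \cdot \ol{f}\Big).
\]
The functions on the right hand side lie in $L^2([\Sp_r])$.
By strong approximation, only constants are invariant under any $\Sp_r(F_w)$.
So the Howe--Moore theorem \cite{HM} gives
\[
\lim_{k \to \infty}(R(g)\Phi_k,\Phi_k)=(R(g)\varphi,\varphi)\ol{(R(g)f,f)}.
\]
These are continuous positive definite functions, so the convergence is locally uniform.
Hence $\EE|_H$ weakly contains the representation of $H$ generated by $\varphi \otimes \ol{f}$.
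By Lemma \ref{arch} and Proposition \ref{unram}, it weakly contains $D \boxtimes \rho_0$ for some unramified tempered representation $\rho_0$ of $G_r(F_v)$.

Write $\EE=\EE_1 \oplus \EE_2 \oplus \EE_3 \oplus \EE_4$ as follows.
The space $\EE_1$ lies in the continuous spectrum.
The space $\EE_2$ is the sum of the irreducible $\rho$ with non-tempered $A$-parameter.
Among the remaining $\rho$, we put in $\EE_4$ those for which $\rho_\infty$ is a discrete series, and the others in $\EE_3$.
Then $D \boxtimes \rho_0$ is weakly contained in one of the $\EE_i$.
We use the continuity of Satake parameters and infinitesimal characters on the unitary dual.

For $\rho \subset \EE_2$, the Satake parameter of $\rho_v$ has two entries with ratio $q_v$, by Theorem \ref{AMF} (1).
This is a closed condition which $\rho_0$ does not satisfy.
So $i \neq 2$.

At a real place, we view an infinitesimal character as a multiset $\{\pm z_1,\dots,\pm z_r\}$.
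For $D$, the entries are real and any two differ by at least $1$.
By the spectral decomposition \cite{MW2}, $\EE_1$ is built from representations unitarily induced from proper Levi subgroups.
The infinitesimal character $\nu$ of a unitary representation of $\GL_j(\R)$ satisfies $-\nu=\ol{\nu}$.
So the multiset of an induced representation has two entries with the same real part.
Hence $i \neq 1$.

For $\rho \subset \EE_3$, the $L$-parameter at some real place factors through a proper Levi subgroup.
By Theorem \ref{AMF} (2), the multiset at this place has two entries whose real parts differ by at most $1-2\delta$, where $\delta>0$ depends only on $r$.
Hence $i \neq 3$.

Thus $D$ is a limit of discrete series $\rho_\infty$ with $\rho \subset \EE_4$.
Only finitely many discrete series have infinitesimal character in a bounded set, and points of the unitary dual are closed.
So $\rho_\infty \cong D$ for one of these $\rho$.
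It is cuspidal by Lemma \ref{cusp}.
\end{proof}

\subsection{Non-vanishing}
\begin{proof}[Proof of Theorem \ref{trilinear}]
Take $\rho$ as in Proposition \ref{constituent}.
It has the parity of $n$.
We apply Theorem \ref{rallis} to the following data.
At $w \in S$, we take an eigenvector $h_w$ for the $T$-admissible character, and the sum of matrix coefficients in the definition of admissibility.
The local integral is $\mathrm{vol}(K(m))\|h_w\|^2$.
At infinity, we take a lowest weight vector of $D \subset \omega_{T,\infty}$ in the Fock model, and the corresponding vector $h_\infty$.
The local integral is the squared $L^2$-norm of a matrix coefficient of $D$.
Since $n/2-r \geq 3/2$ and the $A$-parameter of $\rho$ is tempered, the $L$-value is an absolutely convergent Euler product.
Hence the theta lift of $\rho$ is nonzero.
We obtain $h \in \rho$ and $\phi$, with $\phi_\infty$ in the Fock model, such that $(h,\Theta^\phi) \neq 0$.

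The function $\Theta^\phi$ need not be square-integrable, so one more step is needed.
It is an automorphic form, because $\OO(T)(F_\infty)$ is compact.
Hence it generates a finite-dimensional module for the spherical Hecke algebra outside a large finite set.
Its component in the generalized eigenspace of $\rho$ is again a theta function $\Theta^{\phi'}$, and $(h,\Theta^{\phi'})=(h,\Theta^\phi) \neq 0$.
By Lemma \ref{cusp}, $\Theta^{\phi'}$ is a cusp form.
Since $h$ is an $L^2$-limit of linear combinations of products $\varphi\ol{f}$, one of these products is not orthogonal to $\Theta^{\phi'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
If $\MM_\Pi(\pi) \neq 0$, then the Harish-Chandra module of $\pi_\infty$ is a quotient of that of $\Pi_\infty$, so $\pi_\infty$ occurs in $\Pi_\infty$.
Conversely, if $\pi_\infty$ occurs in $\Pi_\infty$, then $\pi$ is holomorphic and hence non-singular.
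Proposition \ref{reduction} and Theorem \ref{trilinear} give $\MM_\Pi(\pi) \neq 0$.
\end{proof}

The lifts in \cite{At2} are defined using only lowest weight vectors.
This makes no difference, as the next corollary shows.
Let $\Sc_{l/2}^{(r)}$ be the space of holomorphic cusp forms on $G_r(\A)$ of scalar weight $l/2=(l_v/2)_{v \mid \infty}$.

\begin{cor}\label{span}
Let $n \geq 2r+3$, and let $\mathcal{V} \subset \Sc_{l/2}^{(n+r)}$ be a nonzero $G_{n+r}(\A_\fin)$-stable subspace.
Then the functions $g \mapsto \FF(\iota(h,g))$, for $\FF \in \mathcal{V}$ and $h \in G_n(\A)$, span $\Sc_{l/2}^{(r)}$.
\end{cor}
\begin{proof}
These functions span a submodule of the admissible unitary $G_r(\A_\fin)$-module $\Sc_{l/2}^{(r)}$.
If it is proper, then it is orthogonal to some cuspidal representation $\pi$ of weight $l/2$.
We may assume that $\mathcal{V}$ is the lowest weight space of an irreducible $\Pi$.
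The lowest weight vector $u_0$ of $\Pi_\infty$ generates a copy of $\pi_\infty$, so $\MM_\Pi(\pi) \neq 0$.

The period is then nonzero on a pair $(\FF,\varphi)$ of $K$-finite vectors on which the maximal compact subgroup $K_r$ of $G_r(F_\infty)$ acts by $\det^{l/2}$.
At each real place, the center of $K_r$ acts on
\[
\p_{n+r}^+=\p_n^+ \oplus \Mat_{n,r} \oplus \p_r^+
\]
with weights $0$, $1$ and $2$, respectively.
Hence the archimedean component of $\FF$ lies in $U(\p_n^+)u_0$.
So $\FF(\iota(h,g))$ is a sum of derivatives in $h$ of restrictions of elements of $\mathcal{V}$.
These are orthogonal to $\pi$, which is a contradiction.
\end{proof}

Corollary \ref{classical} is the case $F=\Q$, by strong approximation.

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{main} (2)]
Put $N=3r+2$, and fix a finite place $w$.
Since $r \leq 4$, there is an anisotropic quadratic space $U_0$ of dimension $r$ over $F_w$.
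The character $\det$ of the compact group $\OO(U_0)$ first occurs in the theta correspondence with $G_r(F_w)$, so its lift $\pi_w$ is supercuspidal \cite{MVW}.
By the conservation relation \cite{SZ}, the dimensions at which $\pi_w$ first occurs in the two Witt towers with the discriminant and parity of $U_0$ add up to $4r+4$.
So in the tower not containing $U_0$, it does not occur in dimension less than $3r+4$.
Choose a totally positive definite space $U$ of dimension $N$ over $F$ such that $U_w$ lies in this tower.

Let $\Pi$ be an irreducible summand of the theta lift to $G_N(\A)$ of the automorphic character $\det_{w_1}\det_{w_2}$ of $\OO(U)(\A)$, where $w_1 \neq w_2$ are finite places.
The Fourier coefficient of this lift at a Gram matrix of $U$ is nonzero, and its degenerate coefficients vanish.
So $\Pi$ is holomorphic and cuspidal.
At each real place, $\Pi_v$ is the space of $\OO(N)$-invariants in the Weil representation.
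By \cite{KV}, the $\OO(N)$-type with highest weight $(j,\dots,j,0,\dots,0)$, with $r$ entries $j$, occurs in the Weil representations of both $G_n(\R)$ and $G_r(\R)$.
In the latter, it corresponds to the scalar weight $N/2+j$.
Hence this weight occurs in $\Pi_v$ for every $j \geq 0$.

For large $j$, it is the weight of an integrable discrete series.
Poincar\'e series then give a cuspidal representation $\pi$ of this weight with component $\pi_w$ at $w$.
The theta lift of $\pi$ to $\OO(U)$ vanishes, since it does so at $w$.
The restrictions to $G_r(\A)$ of elements of $\Pi$ are integrals of theta functions for $U$.
Therefore $\MM_\Pi(\pi)=0$.
\end{proof}

\section{Tempered constituents of Fourier--Jacobi coefficients}\label{sec.hypo}
In this section, we prove Theorem \ref{hypo}.
We now regard $\pi$ as a representation of $G_r(\A_\fin)$ in $\Sc_{l/2}^{(r)}$.
The index has size $n=1$, and $\phi_\infty$ is always the Gaussian.
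Then $\FJ_t(\varphi,\phi) \in \Sc_{(l-1)/2}^{(r-1)}$, and \eqref{unfold} holds with $\A_\fin$ in place of $\A$ up to a nonzero constant \cite[Proposition 2.4]{At2}.
The case $r=1$ is trivial.

\subsection{Fourier--Jacobi modules}
At a finite place, put $\FJ_t(\Pi)=(\Pi \otimes \ol{\omega_t})_V$.
This functor is exact.
The $(Z,\psi_t)$-coinvariants of $\Pi$ are $\FJ_t(\Pi) \otimes \omega_t$ (see \cite[\S 2.3]{At2}), and evaluation at $0$ gives $\Pi_{t \oplus B} \cong \FJ_t(\Pi)_B$.
We use the local Gan--Gross--Prasad theorem (\cite{At1}, \cite[Theorem C.4]{At2}).
It says that a pair of almost tempered $L$-packets contains exactly one pair with a nonzero Fourier--Jacobi model, and describes this pair by root numbers.

\begin{lem}\label{ggp}
Let $\Pi$ and $\pi'$ be irreducible almost tempered representations of $G_m(F_w)$ and $G_{m-1}(F_w)$ of opposite parities.
Suppose that $\Pi$ is unramified.
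\begin{enumerate}
\item If $t$ is a unit and $\pi'$ is unramified, then $\pi'$ is a quotient of $\FJ_t(\Pi)$.
\item Suppose that $\pi'$ is a quotient of $\FJ_t(\Pi)$.
If $m=2$, then $\FJ_{-t}(\pi') \neq 0$.
If $m=3$, then $\FJ_a(\pi') \neq 0$ for every $a \in F_w^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), all the root numbers are trivial, so the distinguished pair is the unramified one.

For (2), let $I$ be the principal series containing $\Pi$.
It is a direct sum of members of the $L$-packet of $\Pi$, and is induced from a generic representation of $\GL_m(F_w)$.
Let $\pi''$ be the member of the $L$-packet of $\pi'$ which is generic for a character equal to $\psi_{-t}$ on the long simple root.
The leading term of the local Rankin--Selberg integral \cite{GRS, Ka} gives a nonzero map $\FJ_t(I) \to \pi''$.
The sign $-t$ appears because $\bn(b)$ acts on $\ol{\omega_t}$ by $\psi(-t\,xb\,{}^tx)$ and trivially on the inducing data.
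By uniqueness, $\pi'=\pi''$.
This settles the case $m=2$.

When $m=3$, genericity shows that $\pi'$ has a nonzero quotient on which $V/Z \cong F_w^2$ acts by a non-trivial character.
The group $G_1(F_w)$ permutes these characters transitively.
Hence $\pi'_B \neq 0$ for some $B$ with $B_{11}=0$ and $B_{12} \neq 0$.
Such a $B$ represents every $a$.
\end{proof}

\subsection{A test vector}
Let $r \geq 3$.
Let $S_0$ be the set of finite places $w$ such that $w$ is not good, or $\pi_w$ is ramified, or $\xi$ is not a unit.
Fix a finite place $v \notin S_0$, and put $T_0=\diag(\xi,1,\dots,1)$.
For $k \geq 1$, let $C_m \subset \GL_m(\oo_v)$ be the principal congruence subgroup of level $\varpi_v^k$, acting through $\bm$.

Let $z$ be the element of the spherical Hecke algebra of $G_m(F_v)$ whose value at a Satake parameter $\{c_i\}$ is $\prod_{i \neq j}(c_i-q_vc_j)$.
It is nonzero on tempered unramified representations.
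By Theorem \ref{AMF} (1), a cuspidal representation $\rho$ with $z\rho_v \neq 0$ has a tempered $A$-parameter.

\begin{lem}\label{vector}
There are $k \geq 1$ and a nonzero $C_r$-fixed vector $u \in \pi_v$ with the following properties.
\begin{enumerate}
\item The image of $u$ in $(\pi_v)_T$ vanishes unless $T \equiv T_0 \bmod \varpi_v^k$.
\item Let $(t_1,t_2) \equiv (\xi,1) \bmod \varpi_v^k$.
Let $\rho$ be an irreducible quotient of $\FJ_{t_1}(\pi_v)$ in which some $u \otimes \ol{\phi}$ is nonzero, or of $\FJ_{t_2}\FJ_{t_1}(\pi_v)$ in which some $u \otimes \ol{\phi} \otimes \ol{\phi'}$ is nonzero.
Then $z\rho \neq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M_1$ be the submodule of $\FJ_\xi(\pi_v)$ generated by the image of $z$.
Let $M_2$ be the submodule of $\FJ_1(M_1)$ defined in the same way.
By Lemma \ref{ggp} (1), both have tempered unramified quotients, and $(M_2)_{1_{r-2}} \neq 0$.
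Let $U$ be the space of $u \in \pi_v$ such that $u \otimes \ol{\phi}$ maps into $M_1$ and $u \otimes \ol{\phi} \otimes \ol{\phi'}$ maps into $M_2$, for all $\phi$ and $\phi'$.
It is stable under $\bn(\Sym_r(F_v))$.

Take $m_2 \in M_2$ with nonzero image in $(M_2)_{1_{r-2}}$, and Schwartz functions $\phi_1$, $\phi_2$ which are nonzero at $0$.
Lift $m_2 \otimes \phi_2$ to $m_1 \in M_1$, and $m_1 \otimes \phi_1$ to $u \in \pi_v$.
Then $u \in U$, and $u$ has nonzero image in $(\pi_v)_{T_0}$.
Choose $k$ such that $C_r$ fixes $u$.
Replace $u$ by the average of $\ol{\psi_v(\Tr(T_0b))}\pi_v(\bn(b))u$ over $b \in \varpi_v^{-k}\Sym_r(\oo_v)$.
This preserves the above properties, and gives (1).

For $(t_1,t_2)=(\xi,1)$, the assertion (2) follows from $u \in U$.
The general case follows by conjugating with a diagonal element of $C_r$.
\end{proof}

By a \emph{test space} of degree $m$, we mean an irreducible $G_m(\A_\fin^v)$-module $\HH \cong \otimes_{w \neq v}\HH_w$ of $C_m$-fixed holomorphic cusp forms.
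Let $\TT(\HH)$ be the set of $B$ such that $a_B$ is nonzero on $\HH$.
It is stable under $\GL_m(F) \cap C_m$.
The first part of the next lemma is an argument of Howe \cite{Ho}.

\begin{lem}\label{step}
Let $\HH$ be a test space of degree $m$.
\begin{enumerate}
\item Suppose that $\FJ_{a_w}(\HH_w) \neq 0$ for $w$ in a finite set, where $a_w \in F_w^\times$.
Then there is $B \in \TT(\HH)$ with $B_{11} \in a_wF_w^{\times2}$ for all these $w$.
\item Suppose that $B \in \TT(\HH)$ is congruent modulo $\varpi_v^k$ to a unimodular diagonal matrix, and put $t=B_{11}$.
Then the span of the functions $\FJ_t(h,\phi)$, $h \in \HH$, contains a test space $\HH'$ with $t \oplus \TT(\HH') \subset \TT(\HH)$.
Moreover, $\HH'_w$ is a quotient of $\FJ_t(\HH_w)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There is a nonzero $h \in \HH$ on which a large compact subgroup of $Z(F_w)$ acts by $\psi_{a_w}$, for each of these $w$.
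By strong approximation, $h$ is nonzero on $G_m(F_\infty)$.
As $h$ is holomorphic, $a_B(h) \neq 0$ for some $B$.
Then $B_{11}$ is close to $a_w$.

(2) Using a unipotent element of $\GL_m(F) \cap C_m$, we may assume that $B=t \oplus B'$.
Consider the span of the $\FJ_t(h,\phi)$ in which $\phi_v$ is the characteristic function of $\varpi_v^k\oo_v^{m-1}$.
It is a semisimple $G_{m-1}(\A_\fin^v)$-module of $C_{m-1}$-fixed forms.
By \eqref{unfold}, $a_{B''}$ is nonzero on it if and only if $t \oplus B'' \in \TT(\HH)$.
So it is nonzero, and any irreducible submodule will do.
\end{proof}

\subsection{The case $r \geq 3$}
Consider the test space $\HH=u \otimes \pi^v$, with $u$ as in Lemma \ref{vector}.
The set $\TT(\HH)$ is non-empty, and its elements are congruent to $T_0$ modulo $\varpi_v^k$.

It suffices to find $T \in \TT(\HH)$ which represents $\xi$ over $F$.
Indeed, the quadric ${}^txTx=\xi$ has an $F_v$-point congruent to the first basis vector modulo $\varpi_v^k$.
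By weak approximation, it then has such an $F$-point.
Changing $T$ by $\GL_r(F) \cap C_r$, we may assume that $T_{11}=\xi$.
By Lemma \ref{step} (2), some $\FJ_\xi(h,\phi)$ with $h \in \HH$ is nonzero.
By Lemma \ref{vector} (2), every constituent of the module which it generates has a tempered $A$-parameter.

When $r \geq 4$, every totally positive definite $T$ represents $\xi$ by the Hasse--Minkowski theorem.
This proves Theorem \ref{hypo} for $r \geq 4$, including its last assertion.

When $r=3$, we construct $T=\diag(t_1,t_2,t_3)$ by applying Lemma \ref{step} three times.
\begin{itemize}
\item By assumption, $\FJ_\xi(\pi_w) \neq 0$ for all $w$.
So we can take $t_1 \in \xi F_w^{\times2}$ for $w \in S_0$.
We obtain a test space $\HH'$ of degree $2$.
By Lemma \ref{vector} (2), its local components are almost tempered.

\item Let $S_1$ be the set of finite $w \notin S_0 \cup \{v\}$ at which $\HH'_w$ is ramified or $t_1$ is not a unit.
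By Lemma \ref{ggp} (2), we can take $t_2 \in \xi F_w^{\times2}$ for $w \in S_1$.
We obtain a test space $\HH''$ of degree $1$, again with almost tempered components.

\item Let $S_2$ be the set of finite $w \notin S_0 \cup S_1$ at which $t_2$ is not a unit.
For such $w$, the representation $\HH'_w$ is unramified.
By Lemma \ref{ggp} (2), we can take $t_3 \in \TT(\HH'')$ with $t_3 \in -t_2F_w^{\times2}$ for $w \in S_2$.
\end{itemize}
Then $T \in \TT(\HH)$.
It represents $\xi$ at the real places and at $S_0 \cup S_1$.
It is isotropic at $S_2$.
At the remaining places, $\diag(t_1,t_2)$ is unimodular of odd residue characteristic, so it represents the unit $\xi$.
Hence $T$ represents $\xi$ over $F$.

\subsection{The case $r=2$}
This case is regarded as automatic in \cite{At2}.
It needs an argument, however, because the constituents of the Weil representation $\omega_\eta$ of $G_1(\A)$ which are odd at some place are cuspidal.
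These are the only cuspidal representations of $G_1(\A)$ with non-tempered $A$-parameter.

Suppose that all constituents of the $\xi$-th Fourier--Jacobi coefficients of $\pi$ are of this kind.
Then $\pi$ is not genuine.
Fix one constituent, contained in $\omega_\eta$, and put $T=\diag(\xi,\eta)$.
Choose a finite place $v$ at which $\pi$ is unramified, $T$ is anisotropic, and this constituent is the even part $\omega_\eta^+$.
Let $\LL$ be the space of functionals $u \mapsto a_T(u \otimes u^v)$ on $\pi_v$.

The coefficient $a_\eta$ kills all constituents which are not contained in $\omega_\eta$.
Fourier--Jacobi models are unique (\cite{Su}, \cite[\S C.2]{At2}).
So by \eqref{unfold}, there are $J(F_v)$-maps $p^\pm \colon \pi_v \to \omega_\eta^\pm \otimes \omega_\xi \subset \Sc(F_v^2)$, with $p^+$ surjective, such that every $\ell \in \LL$ has the form
\[
\ell(u)=(c^+p^+u+c^-p^-u)(1,0).
\]
By the choice of $v$, some $\ell$ has $c^+ \neq 0$.
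Fix such an $\ell$, and $u$ with $(p^+u)(0,0) \neq 0$.
Putting $m_a=\bm(\diag(1,a))$, we have
\begin{equation}\label{growth}
|\ell(\pi_v(m_a)u)|=C|a|, \qquad C>0,
\end{equation}
for all small $a \in F_v^\times$.

On the other hand, $\LL$ is finite-dimensional and stable under $\SO(T)(F)$.
By density, it is stable under $\SO(T)(F_v)$.
Hence $\ell$ is fixed by an open subgroup $H_0$ of $H=\bm(\SO(T)(F_v))\bn(\Sym_2(F_v))$.
We now use the wavefront argument (cf.\ \cite[\S 5.3]{SV}).
Let $\ol{P}$ be the parabolic subgroup of those $g$ for which $m_a^{-1}gm_a$ stays bounded as $a \to 0$.
Choose an open subgroup $\ol{P}_0$ of it such that $m_a^{-1}\ol{P}_0m_a$ fixes $u$ whenever $|a| \leq 1$.
The Lie algebras of $H$ and $\ol{P}$ span $\mathfrak{sp}_2$, so $H_0\ol{P}_0$ contains a compact open subgroup $K$.
Then $\ell(\pi_v(m_a)u)$ does not change when we average $\ell$ over $K$.
Therefore it is a matrix coefficient of $\pi_v$.
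Since $\pi_v$ is almost tempered and $\Xi(m_a) \ll_\epsilon |a|^{2-\epsilon}$, it is $O(|a|^{3/2})$.
This contradicts \eqref{growth}, and completes the proof of Theorem \ref{hypo}.

\appendix
\section{$A$-parameters}\label{app.A}
Let $\rho$ be an irreducible summand of the discrete spectrum of $G_r(\A)$.
Arthur \cite{Ar} and Gan--Ichino \cite{GI} attach to $\rho$ an $A$-parameter $\boxplus_i\tau_i[d_i]$.
Here, $\tau_i$ is a self-dual unitary cuspidal representation of $\GL_{m_i}(\A)$, and the pairs $(\tau_i,d_i)$ are distinct.
The sum $\sum_im_id_i$ is $2r$ if $\rho$ is genuine, and $2r+1$ otherwise.
We view Satake parameters as multisets of this size.
The $A$-parameter is called tempered if all $d_i=1$.

\begin{thm}\label{AMF}
\begin{enumerate}
\item If $\rho_v$ is unramified, then so are all $\tau_{i,v}$.
The Satake parameter of $\rho_v$ consists of the numbers $cq_v^{x}$, where $c$ runs over the Satake parameter of $\tau_{i,v}$ and $x=\frac{d_i-1}{2},\frac{d_i-3}{2},\dots,-\frac{d_i-1}{2}$.
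\item At every place, the real parts of the exponents of $\tau_{i,v}$ are at most $1/2-\delta$ in absolute value, where $\delta=((2r+1)^2+1)^{-1}$.
If the $A$-parameter is tempered, then the $L$-parameter of $\rho_v$ is the sum of those of the $\tau_{i,v}$.
In particular, $\rho_v$ is then almost tempered.
\end{enumerate}
\end{thm}

In the non-genuine case, (1) follows from \cite{Ar} and \cite{Mo}.
In the genuine case, the parameter is defined in \cite[\S 3]{GI} through a stable range theta lift to a split odd orthogonal group.
This lift is unramified wherever $\rho$ is, so the same references apply.
The bound in (2) is in \cite{MS}, and the rest of (2) is in \cite{Ar, GI}.
For the results which were assumed in \cite{Ar, GI}, see \cite{AGIKMS, HD, Is}.

\begin{lem}\label{cusp}
Suppose that the $A$-parameter of $\rho$ is tempered.
Then an automorphic form in the generalized eigenspace of $\rho$ for almost all spherical Hecke algebras is cuspidal.
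\end{lem}
\begin{proof}
Otherwise, by \cite{La}, $\rho$ has the same Satake parameters almost everywhere as a representation induced from a cuspidal representation of a proper Levi subgroup.
The transfer of the latter to the general linear group contains $\tau|\cdot|^s \boxplus \tau^\vee|\cdot|^{-s}$ for some cuspidal $\tau$.
By \cite{JS}, it cannot be a sum of distinct self-dual cuspidal representations.
\end{proof}

\section{The Rallis inner product formula}\label{app.R}
Let $T \in \Sym_n(F)$ be totally positive definite with $n \geq 2r+3$.
Let $\rho$ be a cuspidal representation of $G_r(\A)$ of the parity of $n$, with tempered $A$-parameter.
For $h \in \rho$, the theta lift $\theta(\phi,h)$ is the function $o \mapsto (\Theta^{\omega_T(o)\phi},h)$ on the compact space $[\OO(T)]$.
The Siegel--Weil formula for anisotropic spaces and the doubling method give the following (see \cite{KR, Li, Y, GQT}).

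\begin{thm}\label{rallis}
Let $h$, $\phi$ and $\phi'$ be pure tensors, $K$-finite at infinity.
Let $S'$ be a finite set of places, containing the real ones, outside which all data are unramified.
Then
\[
(\theta(\phi,h),\theta(\phi',h))=C \cdot L^{S'}\!\left(\frac{n}{2}-r,\ \rho \times \chi\right)
\prod_{v \in S'}\int_{\Sp_r(F_v)}(\omega_T(g)\phi_v,\phi'_v)\ol{(\rho_v(g)h_v,h_v)}\,dg.
\]
Here, $\chi$ is a quadratic character determined by $T$, the constant $C$ is nonzero and independent of the vectors at $S'$, and the local integrals converge absolutely.
\end{thm}

\end{document}
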